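\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Po}{\mathbf P_0}
\newcommand{\E}{\mathscr E}
\newcommand{\G}{\mathscr G}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Convergence of the prescribed $Q$-curvature flow]
{A short proof of convergence for the prescribed $Q$-curvature flow in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
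Let $(M,g_0)$ be a closed manifold of even dimension $n$ whose critical GJMS operator is
non-negative and annihilates only the constants. Ng\^o and Zhang proved global existence and
sequential convergence of a flow that prescribes the $Q$-curvature, when the total
$Q$-curvature is not a positive integer multiple of that of the round sphere. We give a short
proof of their theorem in all cases. One logarithmic differential inequality replaces the
chain of higher order energy estimates. One elementary Moser--Trudinger inequality replaces
Adams' inequality and its improved forms. The compactness theorem and the topological result
on which the supercritical case rests are proved here rather than quoted. The theorems of
Ng\^o and Zhang on the sphere and on uniform convergence follow as well.
\end{abstract}

\maketitle

\section{Introduction}

A closed Riemannian manifold $(M,g_0)$ of even dimension $n$ carries a self-adjoint,
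conformally covariant operator $\Po$ with principal part $(-\Delta)^{n/2}$, constructed by
Graham, Jenne, Mason and Sparling \cite{GJMS}. The associated $Q$-curvature of a metric
$g=e^{2u}g_0$ is $Q_g=e^{-nu}(\Po u+Q_0)$, where $Q_0=Q_{g_0}$. To realize a smooth function
$f$ as a $Q$-curvature in the conformal class, one must therefore solve
\begin{equation}\label{eqPDE}
\Po u+Q_0=fe^{nu}.
\end{equation}
Integrals, distances $d(x,y)$, open balls $B_r(x)$ and averages $\bar u$ will refer to $g_0$,
and we omit the volume element. Put
\[
\kappa=\int_MQ_0,\qquad\Lambda=(n-1)!\vol(\Sn).
\]
The problem is called \emph{subcritical}, \emph{critical} or \emph{supercritical} when
$\kappa<\Lambda$, $\kappa=\Lambda$ or $\kappa>\Lambda$. Integration of \eqref{eqPDE} yields the
necessary condition
\begin{equation}\label{eqSign}
\sup f>0\ \text{ if }\kappa>0,\qquad
\inf f<0<\sup f\ \text{ if }\kappa=0,\qquad
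\inf f<0\ \text{ if }\kappa<0.
\end{equation}
Throughout the paper we assume \eqref{eqSign} and
\begin{equation}\label{eqP}
\Po\geqslant0\quad\text{and}\quad\ker\Po=\{\text{constants}\}.\tag{P}
\end{equation}
We write $[u]^2=\int_Mu\Po u$ and $\|u\|^2=[u]^2+\int_Mu^2$. Then $\|\cdot\|$ is equivalent to
the usual norm of $H^{n/2}(M)$, and Poincar\'e's inequality $\|u-\bar u\|_{L^2}\leqslant C[u]$
holds.

The parabolic approach to \eqref{eqPDE} began with Brendle \cite{Bre}, who treated
$\kappa<\Lambda$ and $f$ of one sign. Baird, Fardoun and Regbaoui \cite{BFR} handled
sign-changing $f$ in dimension four with a different flow. In the supercritical case, metrics
of constant $Q$-curvature were found by min-max methods in \cite{DM,Ndi}, and by a flow, for
$n=4$, by Fardoun and Regbaoui \cite{FR}. For the critical case see Bi and Li \cite{BL}.

Ng\^o and Zhang \cite{NZ} covered all non-critical values of $\kappa$ with the single flow
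\begin{equation}\label{eqF}
\partial_tu=\lambda(t)f-Q_{g(t)},\qquad
\lambda(t)=\frac{\int_MfQ_{g(t)}e^{nu}}{\int_Mf^2e^{nu}},\qquad u(0)=u_0,\tag{F}
\end{equation}
where $g(t)=e^{2u(t)}g_0$. This flow decreases the energy $\E$ and preserves the set $Y$ given by
\[
\E[u]=\frac n2[u]^2+n\int_MQ_0u,\qquad
Y=\Big\{u\in C^\infty(M):\int_Mfe^{nu}=\kappa\Big\}.
\]
Let $[0,T)$ be the maximal interval of existence. We say that the flow \emph{converges
sequentially} if $T=+\infty$ and every sequence $t_j\to+\infty$ has a subsequence along which
\[
u(t_j)\to u_\infty\ \text{ in }C^\infty(M),\qquad\lambda(t_j)\to1,\qquad
Q_{g(t_j)}\to f\ \text{ in }C^\infty(M),
\]
for some solution $u_\infty$ of \eqref{eqPDE}. Our purpose is to give a short proof of their
main result \cite[Theorem 1.1 and Remark 1.2]{NZ}, which we state with the admissible initial
data made explicit.

\begin{theorem}[Ng\^o and Zhang]\label{thmMain}
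Suppose that $\kappa\notin\{\Lambda,2\Lambda,\dots\}$ and $u_0\in Y$. The flow \eqref{eqF}
converges sequentially in each of the following cases:
\begin{enumerate}[label=\rm(\alph*)]
\item $\kappa<0$ and $\sup f^+\leqslant C_0\exp(-\tau\|u_0\|^2)$, for a suitable $C_0>0$
depending only on $f^-$ and $(M,g_0)$, and a suitable $\tau>0$ depending only on $(M,g_0)$;
\item $0\leqslant\kappa<\Lambda$;
\item $\kappa>\Lambda$, $f>0$, and $\inf_{[0,T)}\E[u(t)]>-\infty$.
\end{enumerate}
Moreover, whenever $\kappa>\Lambda$ and $f>0$, some $u_0\in Y$ satisfies {\rm(c)}.
\end{theorem}

\begin{remark}
The set $Y$ is not empty. Indeed, $\int_Mfe^{ns\phi}\to\pm\infty$ as $s\to+\infty$ if
$\phi\geqslant0$ is a bump function supported in $\{\pm f>0\}$. One then adds a constant if
$\kappa\ne0$, and uses the intermediate value theorem if $\kappa=0$.

In the supercritical case \cite{NZ} allows $u_0\notin Y$. This is no more general. If $u(t)$
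solves the flow equation, so does $u(e^{-nc}t)+c$, with $\lambda$ multiplied by $e^{-nc}$ and
$\E$ increased by $n\kappa c$. Only the limiting value of $\lambda$ is affected.
\end{remark}

The other two theorems of \cite{NZ} need little extra work, so we include them.

\begin{theorem}[Ng\^o and Zhang]\label{thmSphere}
Let $\Gamma$ be a group of isometries of the round sphere $\Sn$, with fixed point set $\Sigma$.
Let $f$ and $u_0\in Y$ be $\Gamma$-invariant. If $\Sigma=\emptyset$ or
$\sup_\Sigma f\leqslant(n-1)!\exp(-\E[u_0]/\Lambda)$, then the flow converges sequentially.
\end{theorem}

\begin{theorem}[Ng\^o and Zhang]\label{thmUniform}
In Theorems \ref{thmMain} and \ref{thmSphere}, the convergence holds as $t\to+\infty$, without
extraction, if $\kappa\ne0$ and \eqref{eqPDE} has only one solution. If $\kappa<0$ and
$f\leqslant0$, it holds at an exponential rate.
\end{theorem}

\begin{remark}
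We list the simplifications, together with the earlier ideas behind them.
\begin{enumerate}
\item Following \cite{Bre}, the passage from an $H^{n/2}$-bound to convergence in \cite{NZ}
uses $H^n$- and $H^{2k}$-estimates on finite intervals, then a smallness argument for the
curvature, then the higher estimates again. We use the single inequality \eqref{eqLog} and
Schauder theory. Inequality \eqref{eqLog} comes from Jensen's inequality and needs no pointwise
bound for $u$. It is in the spirit of the logarithmic estimates of Brezis and Gallouet
\cite{BG} and Desjardins \cite{Des}.

\item Lemma \ref{lemMT} does the work of Adams' inequality and of the improved inequalities of
Aubin and Chen--Li type; compare \cite{ChL,CH}. Its proof combines Young's inequality with the
duality between entropy and logarithmic energy known from \cite{CL,Bec}.

\item The negative case is a continuity argument, as in \cite{BFR,NZ}, but Jensen's inequality
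with weight $f^-$ replaces \cite[Lemma 3.1]{NZ}. In the supercritical case, the entropy
estimates and the doubly exponential bound of \cite[Section 3.5]{NZ} are replaced by the
continuity of $t\mapsto e^{nu(t)}$ in $L^1$; see \eqref{eqL1}.

\item Proposition \ref{propCompact} is due to Fardoun and Regbaoui \cite{FR} for $n=4$, and is
used without proof for all even $n$ in \cite{NZ}. We prove it by the usual decomposition into
bubbles and necks \cite{LS,Mal,DR}; see \cite{MMM} for recent work on surfaces. Our Lemma
\ref{lemA} is a form of the integral Harnack inequality \cite[Proposition 3.1]{FR}, based on
the argument of Brezis and Merle \cite{BM}. The concentration radius is the one used in
\cite{BL}. Since we never leave the integral equation, we need neither derivative estimates
nor the classification of entire solutions. A Pohozaev identity as in \cite{Xu} suffices.

\item Good initial data are found by deforming along the flow, as in \cite{FR,NZ}, and the
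obstruction is the barycenter space of \cite{BC,DM}; see also \cite{KK}. In place of the result
quoted from \cite{Ndi}, we only need that a function of low energy has one ball of large mass.
No projection onto the barycenters is constructed, and the test functions are Green potentials,
whose energy is estimated without differentiating them.
\end{enumerate}
\end{remark}

Beyond standard elliptic and parabolic theory, the proof of Theorem \ref{thmMain} uses only
basic properties of \v Cech cohomology. Theorem \ref{thmSphere} also uses Beckner's inequality.

Section \ref{secFlow} contains the basic identities and inequalities. In Section \ref{secH} we
bound $u(t)$ in $H^{n/2}(M)$, case by case, and in Section \ref{secSmooth} we pass to
$C^\infty(M)$. Convergence is treated in Section \ref{secConv}, and the theorems are deduced in
Section \ref{secProof}. Two statements that do not involve the flow are proved in the
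appendices.

\section{The flow, its energy, and a Moser--Trudinger inequality}\label{secFlow}

\subsection{The flow equation}
Since $\Po$ is self-adjoint, \eqref{eqF} can be written as
\begin{equation}\label{eqQuasi}
\partial_tu+e^{-nu}\Po u=\lambda f-e^{-nu}Q_0,\qquad
\lambda=\frac{\int_M(u\Po f+fQ_0)}{\int_Mf^2e^{nu}}.
\end{equation}
Thus $\lambda$ is a Lipschitz function of $u$ on bounded subsets of $C^0(M)$. We use two
standard facts.

\begin{enumerate}[label=(S\arabic*)]
\item \emph{Local well-posedness.} Fix $p>n$ and let $X=W^{n-n/p,p}(M)\subset C^{n-1}(M)$. The
operator $e^{-nu}\Po:W^{n,p}\to L^p$ has maximal $L^p$-regularity on bounded time intervals.
Both this operator and the right-hand side of \eqref{eqQuasi} are locally Lipschitz in
$u\in X$. Hence there is a unique maximal solution, its existence time is locally bounded below
on $X$, and it depends continuously on $u_0\in X$ on compact subintervals of $[0,T)$; see
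\cite[Theorem 2.1 and Corollary 2.2]{KPW}. It is smooth if $u_0$ is smooth.

\item \emph{Schauder estimates} \cite{Sol}. Suppose that $\partial_tw+a\Po w=b$ with
$a\geqslant c>0$. Then H\"older bounds for $a,b,w$ on $M\times[t-2\delta,t]$ give H\"older
bounds for $\nabla^iw$, $i\leqslant n$, on $M\times[t-\delta,t]$. Apply this to \eqref{eqQuasi}
and to its successive spatial derivatives. It follows that if $u$ is bounded and uniformly
H\"older continuous on $M\times[0,T)$, then $u(t)$ is bounded in every $C^k(M)$, and so
$T=+\infty$ by (S1).
\end{enumerate}

From now on $u_0\in Y$, and we set
\[
v=\partial_tu=\lambda f-Q_{g(t)},\qquad F(t)=\int_Mv^2e^{nu}.
\]
If $F$ vanishes at some time, then $u$ is stationary from that time on, by uniqueness.

\begin{lemma}
Along the flow we have $u(t)\in Y$ and
\begin{gather}
\frac d{dt}\E[u]=-nF,\qquad\int_Mve^{nu}=\kappa(\lambda-1),\label{eqBasic}\\
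F'=-2[v]^2+2n\lambda\int_Mfv^2e^{nu}-n\int_Mv^3e^{nu}.\label{eqFprime}
\end{gather}
\end{lemma}

\begin{proof}
The definition of $\lambda$ says that $\int_Mfve^{nu}=0$, so $\int_Mfe^{nu}$ is constant. To
get \eqref{eqBasic}, integrate $\Po u+Q_0=(\lambda f-v)e^{nu}$ against $nv$ and against $1$.
To get \eqref{eqFprime}, insert $\partial_tv=\lambda'f+nv(\lambda f-v)-e^{-nu}\Po v$ into
$F'=\int_M(2v\,\partial_tv+nv^3)e^{nu}$.
\end{proof}

We also note that, by Poincar\'e's inequality,
\begin{equation}\label{eqEnergy}
\E[u]\geqslant\frac n2[u]^2-C[u]+n\kappa\bar u.
\end{equation}

\subsection{Green's function}
Let $G(\cdot,y)$ be the solution with mean zero of $\Po G(\cdot,y)=\delta_y-1/\vol(M)$. Then
$\G\phi=\int_MG(\cdot,y)\phi(y)\,dy$ is the solution with mean zero of $\Po w=\phi-\bar\phi$.
We recall why
\begin{equation}\label{eqGreen}
G(x,y)=\frac2\Lambda\log\frac1{d(x,y)}+R(x,y),\qquad
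\sup_y\|R(\cdot,y)\|_{C^{1/2}(M)}<+\infty.
\end{equation}
The function $\frac2\Lambda\log\frac1{|x|}$ is a fundamental solution of $(-\Delta)^{n/2}$ on
$\R^n$. In normal coordinates at $y$, the top order coefficients of $\Po$ agree with the
Euclidean ones at the origin. Hence $\Po$ maps a cut-off of this function to
$\delta_y+O(d(\cdot,y)^{1-n})$. By elliptic regularity, the difference between $G(\cdot,y)$ and
the cut-off function is bounded in $W^{n,p}$, uniformly in $y$, for $1<p<n/(n-1)$. Sobolev's
embedding gives \eqref{eqGreen}.

\subsection{A Moser--Trudinger inequality}
We identify densities with measures, and we write $\rho_u=e^{nu}/\int_Me^{nu}$.

\begin{lemma}\label{lemMT}
Let $\theta,r>0$ and $a>\theta/\Lambda$. There is a constant $C$ such that every smooth $u$ with
\begin{equation}\label{eqSpread}
\rho_u(B_r(x))\leqslant\theta\quad\text{for all }x\in M
\end{equation}
satisfies
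\[
\log\int_Me^{nu}\leqslant n\bar u+\frac{na}2[u]^2+C.
\]
\end{lemma}

\begin{proof}
Let $\rho=\rho_u$, $w=\G\rho$ and $\beta=n\theta/(a\Lambda)<n$. Young's inequality
$st\leqslant s\log^+s+e^t$ gives
\[
\beta\rho(y)\log\frac1{d(x,y)}\leqslant\rho(y)\log^+\rho(y)+d(x,y)^{-\beta}.
\]
Multiply by $\rho(x)$ and integrate over $\{d(x,y)<r\}$. By \eqref{eqSpread}, the right-hand
side contributes at most $\theta\int_M\rho\log\rho+C$. So \eqref{eqGreen} yields
\[
[w]^2=\iint G(x,y)\rho(x)\rho(y)\leqslant\frac{2a}n\int_M\rho\log\rho+C.
\]
Since $\log\rho=nu-\log\int_Me^{nu}$ and $\Po\geqslant0$, we conclude that
\begin{align*}
\log\int_Me^{nu}-n\bar u&=n\int_Mu\Po w-\int_M\rho\log\rho\\
&\leqslant\frac{na}2[u]^2+\frac n{2a}[w]^2-\int_M\rho\log\rho
\leqslant\frac{na}2[u]^2+C.\qedhere
\end{align*}
\end{proof}

Condition \eqref{eqSpread} always holds with $\theta=1$. Hence, for all smooth $w$,
\begin{equation}\label{eqMT}
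\int_Me^w\leqslant C\exp(\bar w+C[w]^2)\leqslant C\exp(C\|w\|^2),
\end{equation}
with constants depending only on $(M,g_0)$.

\section{Bounds for \texorpdfstring{$u(t)$ in $H^{n/2}(M)$}{u(t) in the energy space}}
\label{secH}

In this section we show, under the hypotheses of Theorem \ref{thmMain} or \ref{thmSphere}, that
\begin{equation}\label{eqH}
\sup_{0\leqslant t<T}\|u(t)\|<+\infty.
\end{equation}
By Poincar\'e's inequality it is enough to bound $[u]$ and $|\bar u|$.

\subsection{The case \texorpdfstring{$\kappa<0$}{of negative total curvature}}\label{ssNeg}
Here $C$ denotes constants depending only on $(M,g_0)$, while $K$ may also depend on $f^-$.
Consider a time at which $\int_Mf^+e^{nu}\leqslant1$. Then
$\int_Mf^-e^{nu}\leqslant1+|\kappa|$, because $u\in Y$. Jensen's inequality for the probability
density $f^-/\int_Mf^-$ gives $\int_Mf^-u\leqslant K$, and so, by Poincar\'e's inequality,
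\begin{equation}\label{eqNeg1}
\bar u\leqslant K(1+[u]).
\end{equation}
Since $\kappa<0$, we may insert this in \eqref{eqEnergy} and obtain
\begin{equation}\label{eqNeg2}
[u]^2\leqslant\frac4n\E[u_0]+K\leqslant C\|u_0\|^2+K.
\end{equation}
Now \eqref{eqMT}, \eqref{eqNeg1} and \eqref{eqNeg2} give
\[
\int_Me^{nu}\leqslant K\exp(C[u]^2)\leqslant K_1\exp(\tau\|u_0\|^2),
\]
where $\tau$ depends only on $(M,g_0)$, and $K_1$ also on $f^-$. By \eqref{eqMT} we may enlarge
these two constants so that $\int_Me^{nu_0}\leqslant K_1\exp(\tau\|u_0\|^2)$ for every $u_0$.

Take $C_0=1/(2K_1)$. Under hypothesis (a), the continuous function
$t\mapsto\int_Mf^+e^{nu(t)}$ starts in $[0,1/2]$ and takes no value in $(1/2,1]$. Hence
\eqref{eqNeg1} and \eqref{eqNeg2} hold on all of $[0,T)$. Finally, \eqref{eqEnergy} bounds
$\bar u$ from below.

\subsection{The case \texorpdfstring{$\kappa=0$}{of zero total curvature}}
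Here \eqref{eqEnergy} bounds $[u]$, and $\int_Me^{nu}$ is constant by \eqref{eqBasic}.
Therefore $\bar u$ is bounded above by Jensen's inequality and below by \eqref{eqMT}.

\subsection{The case \texorpdfstring{$0<\kappa<\Lambda$}{of small positive total curvature}}
\label{ssPos}
The following lemma holds for every $\kappa>0$ and serves all the remaining cases. When
$\kappa<\Lambda$, part (i) with $\theta=1$ gives \eqref{eqH} at once.

\begin{lemma}\label{lemCoercive}
Suppose that $\kappa>0$.
\begin{enumerate}[label=\rm(\roman*)]
\item Let $0<\theta<\Lambda/\kappa$ and $r>0$. On the set of $u\in Y$ satisfying
\eqref{eqSpread}, the energy is bounded below and its sublevel sets are bounded in
$H^{n/2}(M)$.
\item If $u_j\in Y$, $\sup_j\E[u_j]<+\infty$, $\|u_j\|\to+\infty$ and $\rho_{u_j}\to\mu$ weakly,
then $\mu$ has an atom of mass at least $\Lambda/\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
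Choose $a$ with $\theta/\Lambda<a<1/\kappa$. On $Y$ we have
$\int_Me^{nu}\geqslant\kappa/\sup f$. So Lemma \ref{lemMT} and \eqref{eqEnergy} give
\[
n\bar u\geqslant-\frac{na}2[u]^2-C,\qquad
\E[u]\geqslant\frac n2(1-a\kappa)[u]^2-C[u]-C.
\]
Thus $\E$ is bounded below, and on a sublevel set $[u]$ and $-\bar u$ are bounded above. So is
$\bar u$, by \eqref{eqEnergy}. This proves (i).

In the situation of (ii), part (i) provides $j_i\to+\infty$ and $x_i\in M$ with
$\rho_{u_{j_i}}(B_{1/i}(x_i))>\Lambda/\kappa-1/i$. Any limit point of $(x_i)$ is an atom of the
required mass.
\end{proof}

\subsection{The case of the sphere}\label{ssSphere}
Here $\kappa=\Lambda$, and $u(t)$ is $\Gamma$-invariant by uniqueness. Suppose that
$\|u(t_j)\|\to+\infty$. Then $t_j\to T$ and the flow is not stationary, so
$\E[u(t_j)]\leqslant E<\E[u_0]$ for some $E$ and all large $j$. By Lemma
\ref{lemCoercive}(ii), a subsequence of $\rho_{u(t_j)}$ converges to a Dirac mass $\delta_x$.
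This limit is $\Gamma$-invariant, so $x\in\Sigma$. Beckner's inequality \cite{Bec} states that
$\int_{\Sn}e^{nu}\leqslant\vol(\Sn)\exp(\E[u]/\Lambda)$ for all smooth $u$. Hence
\[
f(x)=\lim_j\int_{\Sn}f\rho_{u(t_j)}=\lim_j\frac\Lambda{\int_{\Sn}e^{nu(t_j)}}
\geqslant(n-1)!\,e^{-E/\Lambda}>(n-1)!\,e^{-\E[u_0]/\Lambda},
\]
which the hypothesis of Theorem \ref{thmSphere} excludes.

\subsection{The case \texorpdfstring{$\kappa>\Lambda$}{of large total curvature}}\label{ssSuper}
In the rest of this section, $f>0$ and $k\Lambda<\kappa<(k+1)\Lambda$ for an integer
$k\geqslant1$. The next result is proved in Appendix \ref{apdCompact}.

\begin{proposition}\label{propCompact}
If $u_j\in Y$ and $\|\Po u_j+Q_0-fe^{nu_j}\|_{L^1}\to0$, then a subsequence of $(e^{nu_j})$ is
bounded in $L^2(M)$.
\end{proposition}

Assume (c), so that $\int_0^TF\,dt<+\infty$. On $Y$ the volume $\int_Me^{nu}$ lies between
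$\kappa/\sup f$ and $\kappa/\inf f$. Hence $\int_M|v|e^{nu}\leqslant C\sqrt F$, and
$|\lambda-1|\leqslant C\sqrt F$ by \eqref{eqBasic}. Consequently
\begin{gather}
\|\Po u+Q_0-fe^{nu}\|_{L^1}=\|((\lambda-1)f-v)e^{nu}\|_{L^1}\leqslant C\sqrt F,
\label{eqError}\\
\|e^{nu(t)}-e^{nu(s)}\|_{L^1}\leqslant C\int_s^t\sqrt F
\leqslant C\Big((t-s)\int_s^tF\Big)^{1/2}\qquad(s<t).\label{eqL1}
\end{gather}

Suppose that $\|u(s_j)\|\to+\infty$, so that $s_j\to T$. If $T<+\infty$, then $e^{nu(s_j)}$
converges in $L^1$ by \eqref{eqL1}. If $T=+\infty$, choose $t_j\in[s_j,s_j+1]$ with
$F(t_j)\to0$. Then $e^{nu(s_j)}-e^{nu(t_j)}\to0$ in $L^1$ by \eqref{eqL1}, and a subsequence of
$e^{nu(t_j)}$ is bounded in $L^2$ by \eqref{eqError} and Proposition \ref{propCompact}. In both
cases a subsequence of $\rho_{u(s_j)}$ converges weakly to a measure without atoms. This
contradicts Lemma \ref{lemCoercive}(ii), and \eqref{eqH} follows.

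\subsection{Initial data for the case \texorpdfstring{$\kappa>\Lambda$}{of large total curvature}}
Give the probability measures on $M$ the weak topology. Let $M_k$ consist of those supported on
at most $k$ points, and let
\[
U_r=\Big\{\mu:\mu(B_r(x))>\frac1{k+1}\text{ for some }x\in M\Big\}\supset M_k.
\]
The following fact is proved in Appendix \ref{apdTop}.

\begin{lemma}\label{lemTop}
For some $r>0$, the inclusion $M_k\to U_r$ is not homotopic to a constant map.
\end{lemma}

\begin{proposition}\label{propData}
There is $u_0\in Y$ such that $\inf_{[0,T)}\E[u(t)]>-\infty$.
\end{proposition}

\begin{proof}
Fix $r$ as in Lemma \ref{lemTop}. By Lemma \ref{lemCoercive}(i) with $\theta=1/(k+1)$, there is
$L$ such that
\begin{equation}\label{eqLow}
u\in Y\ \text{ and }\ \E[u]\leqslant-L\quad\Longrightarrow\quad\rho_u\in U_r.
\end{equation}
For smooth $\phi$ put $\Pi\phi=\phi+\frac1n\log(\kappa/\int_Mfe^{n\phi})$. Then $\Pi\phi\in Y$
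and $\rho_{\Pi\phi}=\rho_\phi$.

\smallskip\noindent\textbf{Step 1. Test functions.}
For small $\eps>0$, let $J_\eps$ be a smooth function on $M\times M$ such that each
$J_\eps(\cdot,y)$ is a probability density supported in $B_\eps(y)$ and bounded by
$C\eps^{-n}$. For $\sigma=\sum_{i=1}^kp_i\delta_{x_i}\in M_k$ define
\[
\sigma_\eps=\int_MJ_\eps(\cdot,y)\,d\sigma(y),\qquad
\phi_\sigma=\kappa\,\G\sigma_\eps,\qquad
I=\iint G(x,y)\sigma_\eps(x)\sigma_\eps(y).
\]
The map $\sigma\mapsto\phi_\sigma$ is continuous into $C^\infty(M)$. The constants below do not
depend on $\sigma$ or $\eps$. Since $G$ is bounded below and $\sum_ip_i^2\geqslant1/k$,
\eqref{eqGreen} gives
\[
I\geqslant\frac2{k\Lambda}\log\frac1\eps-C.
\]
We have $[\phi_\sigma]^2=\kappa^2I$, $\int_M\phi_\sigma\sigma_\eps=\kappa I$ and
$\|\phi_\sigma\|_{L^1}\leqslant C$. By Jensen's inequality,
\[
\log\int_Me^{n\phi_\sigma}
\geqslant\log\Big(\frac{\eps^n}C\int_Me^{n\phi_\sigma}\sigma_\eps\Big)
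\geqslant n\kappa I-n\log\frac1\eps-C\geqslant n\log\frac1\eps-C.
\]
Therefore
\begin{align*}
\E[\Pi\phi_\sigma]&\leqslant\frac n2\kappa^2I-\kappa\log\int_Me^{n\phi_\sigma}+C\\
&\leqslant-\frac n2\kappa^2I+n\kappa\log\frac1\eps+C
\leqslant-n\kappa\Big(\frac\kappa{k\Lambda}-1\Big)\log\frac1\eps+C.
\end{align*}
If $\eps<r/2$, then $\phi_\sigma\leqslant C$ outside the $r$-neighborhood of $\supp\sigma$. We
can thus fix $\eps$ so small that, for all $\sigma\in M_k$, we have
$\E[\Pi\phi_\sigma]\leqslant-L$ and $\rho_{\phi_\sigma}$ gives this neighborhood mass greater
than $k/(k+1)$. The neighborhood is a union of at most $k$ balls of radius $r$, so the segment
from $\sigma$ to $\rho_{\phi_\sigma}$ lies in $U_r$. Hence $\sigma\mapsto\rho_{\phi_\sigma}$ is
homotopic in $U_r$ to the inclusion.

\smallskip\noindent\textbf{Step 2. Deformation.}
For $(s,\sigma)\in[0,1]\times M_k$, let $u_{s,\sigma}(t)$ be the flow starting at
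$\Pi(s\phi_\sigma)$. Suppose that the energy is unbounded below along each of these flows. Then
none of them becomes stationary, so the energy decreases strictly along each. Together with
(S1), this shows that the first time $t_*=t_*(s,\sigma)\geqslant0$ at which
$\E[u_{s,\sigma}]\leqslant-L$ is a continuous function of $(s,\sigma)$. By \eqref{eqLow},
\[
(s,\sigma)\mapsto\rho_{u_{s,\sigma}(t_*)}
\]
is a homotopy in $U_r$. It is constant for $s=0$. For $s=1$ we have $t_*=0$, and the map is
$\sigma\mapsto\rho_{\phi_\sigma}$. In view of Step 1, this contradicts Lemma \ref{lemTop}.
\end{proof}

\begin{remark}
The deformation has to take place in $Y$. The sublevel sets of $\E$ in all of $C^\infty(M)$,
which appear in the proof of \cite[Proposition 3.10]{NZ}, are convex.
\end{remark}

\section{Bounds for \texorpdfstring{$u(t)$ in $C^\infty(M)$}{all derivatives} and long time
existence}\label{secSmooth}

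The value of $\kappa$ and the sign of $f$ play no role in this section.

\begin{proposition}\label{propSmooth}
If \eqref{eqH} holds, then $T=+\infty$, $u(t)$ is bounded in every $C^k(M)$, and $F(t)\to0$ as
$t\to+\infty$.
\end{proposition}

\begin{proof}
All constants are independent of $t$. The energy is bounded, so $\int_0^TF\,dt<+\infty$. By
\eqref{eqMT}, the functions $e^{\pm nu}$ are bounded in every $L^p$ with $p<+\infty$. From
\[
\Big(\int_M|f|\Big)^2\leqslant\int_Mf^2e^{nu}\int_Me^{-nu},\qquad
\Big(\int_M|v|\Big)^2\leqslant F\int_Me^{-nu},
\]
together with \eqref{eqQuasi} and Poincar\'e's inequality, we obtain
\begin{equation}\label{eqv}
|\lambda|\leqslant C,\qquad\|v\|^2\leqslant C([v]^2+F).
\end{equation}

We claim that
\begin{equation}\label{eqLog}
F'\leqslant CF(e+F)\log(e+F).
\end{equation}
This is clear from \eqref{eqFprime} when $F=0$. When $F>0$, let $\delta>0$ and apply Jensen's
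inequality to the function $-\delta v/F$ and the probability density $v^2e^{nu}/F$. Using next
H\"older's inequality, Sobolev's inequality and \eqref{eqMT}, we find
\begin{align*}
\exp\Big(-\frac\delta{F^2}\int_Mv^3e^{nu}\Big)
&\leqslant\frac1F\int_Mv^2e^{nu}e^{-\delta v/F}
\leqslant\frac1F\|v\|_{L^6}^2\|e^{nu}\|_{L^3}\|e^{-\delta v/F}\|_{L^3}\\
&\leqslant\frac{C\|v\|^2}F\exp\Big(\frac{C\delta^2\|v\|^2}{F^2}\Big)
\leqslant\frac{CF}{\delta^2}\exp\Big(\frac{(C+1)\delta^2\|v\|^2}{F^2}\Big).
\end{align*}
The last step is $s\leqslant e^s$ with $s=\delta^2\|v\|^2/F^2$. Taking logarithms gives
\[
-\int_Mv^3e^{nu}\leqslant C\delta\|v\|^2+\frac{F^2}\delta\log\frac{CF}{\delta^2},
\]
with $C$ independent of $\delta$. By \eqref{eqv} we can fix $\delta$ so small that
$nC\delta\|v\|^2\leqslant[v]^2+F$. Then \eqref{eqFprime} yields \eqref{eqLog}.

By \eqref{eqLog}, the function $\log\log(e+F(t))-C\int_0^tF$ is non-increasing, and it is
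bounded below. Hence $F$ is bounded and has a limit as $t\to T$. If $T=+\infty$, this limit is
zero because $F$ is integrable.

Since $\|ve^{nu}\|_{L^{3/2}}\leqslant\sqrt F\,\|e^{nu/2}\|_{L^6}$, the function
$\Po u=(\lambda f-v)e^{nu}-Q_0$ is bounded in $L^{3/2}$. So $u(t)$ is bounded in
$W^{n,3/2}(M)\subset C^{1/2}(M)$, and then $\|\partial_tu\|_{L^2}^2\leqslant CF\leqslant C$. By
interpolation,
\[
\|u(t)-u(s)\|_{C^0}
\leqslant C\|u(t)-u(s)\|_{C^{1/2}}^{n/(n+1)}\|u(t)-u(s)\|_{L^2}^{1/(n+1)}
\leqslant C|t-s|^{1/(n+1)}.
\]
Thus $u$ is bounded and uniformly H\"older continuous on $M\times[0,T)$, and (S2) applies.
\end{proof}

\section{Sequential, uniform and exponential convergence}\label{secConv}

\begin{corollary}\label{corConv}
Suppose that \eqref{eqH} holds.
\begin{enumerate}[label=\rm(\roman*)]
\item We have $T=+\infty$. Every sequence $t_j\to+\infty$ has a subsequence along which
$\lambda(t_j)\to\lambda_\infty$, and $u(t_j)\to u_\infty$ and
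$Q_{g(t_j)}\to\lambda_\infty f$ in $C^\infty(M)$. Here
$\Po u_\infty+Q_0=\lambda_\infty fe^{nu_\infty}$, and $\lambda_\infty=1$ if $\kappa\ne0$.
\item If $\kappa\ne0$ and \eqref{eqPDE} has only one solution, these limits hold as
$t\to+\infty$.
\item If $\kappa<0$ and $f\leqslant0$, they hold as $t\to+\infty$ at an exponential rate.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition \ref{propSmooth}, the orbit is precompact in $C^\infty(M)$. The quantities
$\lambda$, $Q_g$ and $F$ are continuous functions of $u\in C^\infty(M)$, and $F(t)\to0$. Hence
every limit point satisfies $Q_{g_\infty}=\lambda_\infty f$. Moreover
$\kappa(\lambda(t)-1)\to0$ by \eqref{eqBasic}. This proves (i). Part (ii) follows, since there
is then only one limit point.

For (iii), note that $\|v\|^2\leqslant C([v]^2+\int_M|f|v^2)$ by Poincar\'e's inequality, and
that $\int_M|v|^3e^{nu}\leqslant C\sqrt F\|v\|_{L^4}^2\leqslant C\sqrt F\|v\|^2$. Since $u$ is
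bounded, $\lambda\to1$ and $F\to0$, identity \eqref{eqFprime} gives
\[
F'\leqslant-(c-C\sqrt F)\|v\|^2\leqslant-c'F
\]
for large $t$, with $c,c'>0$. So $\|\partial_tu\|_{L^2}$ decays exponentially, and $u(t)$
converges exponentially in $L^2$. Interpolation with the bounds of Proposition
\ref{propSmooth} gives the same in every $C^k$, and hence for $\lambda$ and $Q_g$.
\end{proof}

\begin{remark}\label{rmkNull}
When $\kappa=0$, the constraint does not determine the multiplier. In that case, exactly as in
\cite[Theorem 1.1]{NZ}, sequential convergence is to be read as in Corollary \ref{corConv}(i):
the limits $1$ and $f$ in the definition, and $f$ in \eqref{eqPDE}, are replaced by
$\lambda_\infty$ and $\lambda_\infty f$ for some real number $\lambda_\infty$.
\end{remark}

\section{Proof of the theorems}\label{secProof}

Under hypothesis (a), (b) or (c) of Theorem \ref{thmMain}, the bound \eqref{eqH} was proved in
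Subsections \ref{ssNeg}--\ref{ssPos} and \ref{ssSuper}. Under the hypotheses of Theorem
\ref{thmSphere}, it was proved in Subsection \ref{ssSphere}. Corollary \ref{corConv}(i) then
gives sequential convergence, with $\lambda_\infty=1$ if $\kappa\ne0$ and in the sense of Remark
\ref{rmkNull} if $\kappa=0$. The last assertion of Theorem \ref{thmMain} is Proposition
\ref{propData}. Theorem \ref{thmUniform} follows from parts (ii) and (iii) of Corollary
\ref{corConv}. \qed

\appendix

\section{Proof of Proposition \ref{propCompact}}\label{apdCompact}

Set
\[
m_j=\frac{fe^{nu_j}}\Lambda,\qquad q_j=\frac{\Po u_j+Q_0}\Lambda,\qquad\eta=\frac1{8n}.
\]
Then $m_j(M)=\kappa/\Lambda>1$, and we may assume that $\|q_j-m_j\|_{L^1}\leqslant\eta$ for all
$j$. Since $u_j=\bar u_j+\G(\Lambda q_j-Q_0)$, formula \eqref{eqGreen} gives
\[
\log m_j(x)=\psi_j(x)+2n\int_M\log\frac1{d(x,y)}\,q_j(y)\,dy,\qquad
|\psi_j(x)-\psi_j(x')|\leqslant Cd(x,x')^{1/2}.
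\]
For $a\in M$ and $0<r\leqslant\diam M$, we define a regularization of $m_j$ at scale $r$ by
\[
\log A_j(a,r)=\psi_j(a)+2n\int_M\log\frac1{r+d(a,y)}\,q_j(y)\,dy.
\]
Subtracting, we get
\begin{equation}\label{eqRep}
\log\frac{m_j(x)}{A_j(a,r)}=\psi_j(x)-\psi_j(a)+2n\int_M\ell(x,y)q_j(y)\,dy,\qquad
\ell(x,y)=\log\frac{r+d(a,y)}{d(x,y)}.
\end{equation}
By the triangle inequality,
\begin{equation}\label{eqKernel}
\frac1R\leqslant e^{\ell(x,y)}\leqslant1+\frac{2Rr}{d(x,y)}
\qquad\text{for }R\geqslant1\text{ and }x\in B_{Rr}(a).
\end{equation}
Finally, define the positive continuous function $r_j$ on $M$ by $m_j(B_{2r_j(x)}(x))=\eta$.

\subsection{Three estimates}

\begin{lemma}\label{lemA}
With $C$ independent of $j$, $a$, $r$ and $s$, the following hold:
\begin{enumerate}[label=\rm(\roman*)]
\item $r^nA_j(a,r)\leqslant C$;
\item $\int_{B_r(a)}m_j^2\leqslant Cr^nA_j(a,r)^2$ if $r\leqslant r_j(a)$;
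\item $r^nA_j(a,r)\leqslant C(s/r)^{n/2}$ if $s\leqslant r$ and $m_j(B_s(a))\geqslant7/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqKernel} with $R=1$, we have $\ell(\cdot,y)\geqslant0$ on $B_r(a)$, and the average
of $e^{\ell(\cdot,y)}$ over this ball is bounded uniformly in $y$. So the right-hand side of
\eqref{eqRep} has bounded average over $B_r(a)$. Jensen's inequality gives
$r^nA_j(a,r)\leqslant Cm_j(B_r(a))\leqslant C$, which is (i).

For (ii), let $\nu$ be the restriction of $4n|q_j|$ to $B_{2r}(a)$. Its mass is at most
$8n\eta=1$. If $x\in B_r(a)$ and $y\notin B_{2r}(a)$, then $\ell(x,y)\leqslant\log3$. Hence, by
\eqref{eqRep} and Jensen's inequality,
\[
\frac{m_j(x)^2}{A_j(a,r)^2}\leqslant C\exp\int\ell(x,y)\,d\nu(y)
\leqslant C\Big(1+\int e^{\ell(x,y)}\,d\nu(y)\Big).
\]
It remains to integrate over $x\in B_r(a)$.

For (iii), the function $y\mapsto\log\frac{r+d(a,y)}{s+d(a,y)}$ takes values in
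$[0,\log\frac rs]$ and is at least $\log\frac r{2s}$ on $B_s(a)$. Therefore
\[
\log\frac{A_j(a,s)}{A_j(a,r)}\geqslant2n\Big(\frac78-\eta\Big)\log\frac rs-C
\geqslant\frac{3n}2\log\frac rs-C.
\]
Now apply (i) to $A_j(a,s)$.
\end{proof}

\subsection{The mass of a bubble}
We call a sequence of points $(a_j)$ a \emph{bubble} if $s_j:=r_j(a_j)\to0$ and, for each $R$,
we have $r_j\geqslant s_j/2$ on $B_{Rs_j}(a_j)$ for all large $j$.

\begin{lemma}\label{lemBubble}
If $(a_j)$ is a bubble, then along a subsequence
\[
\lim_{R\to+\infty}\lim_{j\to+\infty}m_j(B_{Rs_j}(a_j))=1.
\]
\end{lemma}

\begin{proof}
For $x\in\R^n$ put $e_j(x)=\exp_{a_j}(s_jx)$ and $\widetilde m_j=s_j^n\,m_j\circ e_j$. Cover
$B_{Rs_j}(a_j)$ by $C(R)$ balls of radius $s_j/2$ centered in it. Parts (i) and (ii) of Lemma
\ref{lemA} show that $\widetilde m_j$ is bounded in $L^2_{\rm loc}(\R^n)$. Along a subsequence,
$\widetilde m_j\to m$ weakly in $L^2_{\rm loc}$ and $s_j^nA_j(a_j,s_j)\to c\in[0,+\infty)$. We
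have $m\geqslant0$ and $\eta\leqslant\int_{\R^n}m\leqslant\kappa/\Lambda$, and we must show that
$\int_{\R^n}m=1$.

We pass to the limit in \eqref{eqRep}, taken with $(a,r)=(a_j,s_j)$ at the point $e_j(x)$. The
difference of the values of $\psi_j$ tends to zero. By \eqref{eqKernel}, the functions
$x\mapsto\ell(e_j(x),z)$ are bounded in $L^1_{\rm loc}$, uniformly in $z\in M$. So replacing
$q_j$ by $m_j$ causes an error that tends to zero in $L^1_{\rm loc}$, and hence almost
everywhere along a subsequence.

Now fix $x$ and take $R$ large. Outside $B_{Rs_j}(a_j)$ we have
$|\ell(e_j(x),\cdot)|\leqslant C(x)/R$. For $|y|<R$, the difference between
$\ell(e_j(x),e_j(y))$ and the square integrable function $\log\frac{1+|y|}{|x-y|}$ tends to zero
uniformly, so weak convergence applies there. Letting $j\to+\infty$ and then $R\to+\infty$, we
see that $\widetilde m_j$ converges almost everywhere. The limit must be $m$, and thus
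\[
m(x)=c\exp\Big(2n\int_{\R^n}\log\frac{1+|y|}{|x-y|}\,m(y)\,dy\Big).
\]

As $m\in L^1\cap L^2_{\rm loc}$, this formula shows first that $m$ is locally bounded, and then
that $m\in C^1$, with
\[
\nabla m(x)=-2n\,m(x)\int_{\R^n}\frac{x-y}{|x-y|^2}\,m(y)\,dy.
\]
Integrate against a smooth compactly supported vector field $Z$ and symmetrize in $x$ and $y$:
\[
\int_{\R^n}m\operatorname{div}Z
=n\iint\frac{(Z(x)-Z(y))\cdot(x-y)}{|x-y|^2}\,m(x)m(y)\,dx\,dy.
\]
Take $Z(x)=\chi(x/R)x$, where $\chi$ is a cut-off function equal to $1$ near the origin. These
fields are Lipschitz uniformly in $R$. Dominated convergence as $R\to+\infty$ gives
$n\int m=n(\int m)^2$, so $\int m=1$.
\end{proof}

\subsection{Conclusion}
If $\min_Mr_j$ does not tend to zero, parts (i) and (ii) of Lemma \ref{lemA} bound a subsequence
of $(m_j)$ in $L^2(M)$, as required. So suppose that $\min_Mr_j\to0$. We shall show that
$\kappa/\Lambda$ is an integer, which is a contradiction. We pass to subsequences freely.

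\smallskip\noindent\textbf{Step 1. Selection of the bubbles.}
Minimum points $a_j^1$ of $r_j$ form a bubble. Suppose that we have bubbles
$(a_j^1),\dots,(a_j^N)$, with scales $s_j^i=r_j(a_j^i)$, such that
\begin{equation}\label{eqSep}
d(a_j^i,a_j^l)/(s_j^i+s_j^l)\to+\infty\qquad\text{for }i\ne l.
\end{equation}
By Lemma \ref{lemBubble}, $N\leqslant\kappa/\Lambda$. Put $d_j(x)=\min_id(x,a_j^i)$.

Suppose that $\max_M(d_j/r_j)\to+\infty$ along a subsequence. Let $b_j$ be a maximum point and
$s_j=r_j(b_j)$. Then $s_j=o(d_j(b_j))$, so $s_j\to0$. On $B_{Rs_j}(b_j)$, maximality gives
$r_j\geqslant s_jd_j/d_j(b_j)\geqslant s_j/2$ for large $j$. Thus $(b_j)$ is a bubble, and
$d(b_j,a_j^i)/s_j\to+\infty$ for each $i$. Also $d(b_j,a_j^i)/s_j^i\to+\infty$. Indeed, if
$d(b_j,a_j^i)<Rs_j^i$ for infinitely many $j$, then $s_j\geqslant s_j^i/2$ for the large ones,
because $(a_j^i)$ is a bubble, and this would give $d(b_j,a_j^i)<2Rs_j$.

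So $(b_j)$ can be added to the family without losing \eqref{eqSep}. Since $N$ is bounded, we
arrive at a family for which
\begin{equation}\label{eqStop}
d_j\leqslant Lr_j\quad\text{on }M,
\end{equation}
with $L\geqslant1$ independent of $j$.

\smallskip\noindent\textbf{Step 2. The bubbles carry all the mass.}
By Lemma \ref{lemBubble}, there is $R_0$ such that $m_j(B_{R_0s_j^i}(a_j^i))\geqslant7/8$ for all
$i$ and all large $j$. Constants may now depend on $L$ and $R_0$. For $r\geqslant R_0s_j^i$,
consider
\[
S=\{x\in M:r\leqslant d(x,a_j^i)=d_j(x)<2r\}.
\]
This set is covered by a bounded number of balls $B_{r/L}(b)$ with $b\in S$. For such $b$ we
have $r/L\leqslant r_j(b)$ by \eqref{eqStop}. We also have
$A_j(b,r/L)\leqslant CA_j(a_j^i,r)$, because
\[
\frac13\leqslant\frac{r+d(a_j^i,y)}{r/L+d(b,y)}\leqslant3L\qquad\text{for all }y\in M.
\]
The Cauchy--Schwarz inequality and parts (ii) and (iii) of Lemma \ref{lemA} now give, whenever
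$S\ne\emptyset$,
\[
m_j(S)\leqslant Cr^nA_j(a_j^i,r)\leqslant C(s_j^i/r)^{n/2}.
\]
Let $R\geqslant R_0$, and sum over $r=2^pRs_j^i$ with $p=0,1,2,\dots$, and over $i$. We obtain
\[
m_j\Big(M\setminus\bigcup_{i=1}^NB_{Rs_j^i}(a_j^i)\Big)\leqslant CR^{-n/2}.
\]
By \eqref{eqSep}, the $N$ balls are disjoint for large $j$. Letting $j\to+\infty$ and then
$R\to+\infty$, we conclude from Lemma \ref{lemBubble} that $\kappa/\Lambda=N$. \qed

\section{Proof of Lemma \ref{lemTop}}\label{apdTop}

We use \v Cech cohomology $\check H^*$ of compact metric spaces, with coefficients in
$\mathbb Z_2$. It is homotopy invariant, it turns decreasing intersections into direct limits,
and $\check H^q(A,B)=H_c^q(A\setminus B)$ for compact pairs. By Poincar\'e duality, a non-empty
$D$-manifold has $H_c^D\ne0$ and $H_c^q=0$ for $q>D$. See \cite[Chapter 6]{Spa} for these facts.

\smallskip\noindent\textbf{Step 1. The top class of $M_k$.}
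Let $M_0=\emptyset$ and $D_l=l(n+1)-1$. The space $M_l\setminus M_{l-1}$ is a manifold of
dimension $D_l$, with the positions and weights of the atoms as local coordinates. By induction,
the exact sequences of the pairs $(M_l,M_{l-1})$ give $\check H^q(M_l)=0$ for $q>D_l$. Since
$D_k-1>D_{k-1}$, the non-zero group $\check H^{D_k}(M_k,M_{k-1})$ injects into
$\check H^{D_k}(M_k)$.

Let $N_r$ be the set of probability measures supported in some union of $k$ closed balls of
radius $6r$. These sets are compact and decrease to $M_k$ as $r\to0$. So for some $r>0$, a
non-zero class of positive degree on $M_k$ extends to $N_r$. For this $r$, the inclusion
$M_k\to N_r$ is not homotopic to a constant.

\smallskip\noindent\textbf{Step 2. A map from $U_r$ to $N_r$.}
Let $\chi:[0,+\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,2r]$ and to $0$ on
$[3r,+\infty)$. For $\mu\in U_r$ put
\[
\omega_\mu(x)=\Big(\int_M\chi(d(x,y))\,d\mu(y)-\frac1{k+1}\Big)^+,\qquad
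\Psi(\mu)=\frac{\omega_\mu\,\mu}{\int_M\omega_\mu\,d\mu}.
\]
If $\mu(B_r(x))>1/(k+1)$, then $\omega_\mu>0$ on $B_r(x)$, so the denominator is positive. The
map $\mu\mapsto\omega_\mu\in C^0(M)$ is continuous, and hence so is $\Psi$.

If $\omega_\mu(x)>0$, then $\mu(B_{3r}(x))>1/(k+1)$. So the set $\{\omega_\mu>0\}$ does not
contain $k+1$ points at mutual distances at least $6r$, and it is therefore covered by $k$ balls
of radius $6r$. Thus $\Psi$ maps $U_r$ into $N_r$.

For $\sigma\in M_k$ we have $\supp\Psi(\sigma)\subset\supp\sigma$, so the segment from $\sigma$
to $\Psi(\sigma)$ lies in $M_k$. If the inclusion $M_k\to U_r$ were homotopic to a constant,
composition with $\Psi$ would show the same for the inclusion $M_k\to N_r$. This contradicts
Step 1. \qed

\end{document}
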